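\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\acc}{\operatorname{acc}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\Var}{\operatorname{Var}}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cl}[theo]{Claim}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{obs}[theo]{Observation}
\newtheorem{rem}{Remark}

\title{Tight Bounds on the Gap between Tolerant and Non-tolerant\\ Distribution Testing}
\author{Claude}
\date{Autonomous unpublished manuscript}

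\begin{document}
\maketitle

\begin{abstract}
A tester for a property of distributions over $[n]$ accepts the distributions that have the property and rejects those far from it. A tolerant tester must also accept those close to it. Chakraborty, Fischer, Ghosh, Mishra and Sen showed that a label-invariant property testable with $\Lambda$ samples is tolerantly testable with $\Oh(\Lambda^2\log^2\Lambda)$ samples, and asked what happens for other properties.

We determine the worst-case gap up to constant factors, both with and without label-invariance, for constant proximity parameters and all $\Lambda\le\sqrt n$. For label-invariant properties the tolerant sample complexity is $\Theta(\Lambda^2/\log\Lambda)$ in the worst case. For arbitrary properties it is $\Theta(\Lambda^2\log(2+n/\Lambda^2))$.

Thus the gap is always quadratic up to one logarithmic factor in $n$, and this factor is necessary. In particular, some property is testable with a constant number of samples but needs $\Omega(\log n)$ samples to be tested tolerantly. For convex properties we show that the empirical distribution of $\Oh(\Lambda^2)$ samples suffices.
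\end{abstract}

\section{Introduction}

Let $\cP$ be a set of distributions over $\Omega=[n]$, and suppose that we can draw independent samples from an unknown distribution $D$. Write $\dist(D,\cP)$ for the $\ell_1$ distance from $D$ to $\cP$. A \emph{$(\gamma_1,\gamma_2)$-tester} decides, with probability at least $\frac23$, whether $\dist(D,\cP)\le\gamma_1$ or $\dist(D,\cP)\ge\gamma_2$. It is \emph{non-tolerant} if $\gamma_1=0$ and \emph{tolerant} otherwise~\cite{PRR}.

Tolerance can be expensive. Uniformity is testable with $\Theta(\sqrt n)$ samples~\cite{GR,Pan}, while its tolerant testing takes $\Theta(n/\log n)$ samples~\cite{VV11}. Chakraborty, Fischer, Ghosh, Mishra and Sen~\cite{CFGMS} asked how large this gap can be. They proved that if a \emph{label-invariant} property has a $(0,\eps)$-tester with $\Lambda$ samples, then for all $\gamma$ and $\eta$ it has a $(\gamma,\gamma+\eps+\eta)$-tester with
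\[
\Oh\left(\eta^{-3}\min\{\Lambda^2\log^2\Lambda,\,n\}\right)
\]
samples. They left general properties open, noting that they knew of no property with a gap larger than quadratic. This paper finds the order of the gap in both settings.

\subsection{Our results}

We state the results informally here. Throughout, a non-tolerant tester with proximity parameter $\eps$ is turned into a $(\gamma,\gamma+\eps+\eta)$-tester, as in~\cite{CFGMS}. We call $\eta$ the \emph{slack}, and treat it as a constant unless we say otherwise. The first result is the optimal form of the theorem of~\cite{CFGMS}.

\begin{theo}[Informal]\label{inf:sym}
A label-invariant property that is testable with $\Lambda$ samples is tolerantly testable with $\Oh(\Lambda^2/\log\Lambda)$ samples, even with slack $\eta=\Lambda^{-0.49}$. The bound is optimal for every $\Lambda\le\sqrt n$.
\end{theo}

This saves a factor of $\log^3\Lambda$, and it also removes the factor $\eta^{-3}$ for all $\eta\ge\Lambda^{-0.49}$. Next we drop the assumption of label-invariance.

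\begin{theo}[Informal]\label{inf:gen}
Every property that is testable with $\Lambda$ samples is tolerantly testable with $\Oh(\Lambda^2\log(2+n/\Lambda^2))$ samples.
\end{theo}

One would like a bound that depends on $\Lambda$ alone. No such bound exists, and Theorem~\ref{inf:gen} is tight over the whole range of $\Lambda$ and $n$.

\begin{theo}[Informal]\label{inf:lb}
For every $\Lambda\le\sqrt n$, some property is testable with $\Oh(\Lambda)$ samples but needs $\Omega(\Lambda^2\log(2+n/\Lambda^2))$ samples to be tested tolerantly. This holds for any constants $0<\gamma_1<\gamma_2<2$.
\end{theo}

At the two ends of the range, Theorem~\ref{inf:lb} separates $\Oh(1)$ from $\Omega(\log n)$, and $\Oh(\sqrt n)$ from $\Omega(n)$. The dependence on $n$ disappears for convex properties, whether or not they are label-invariant.

\begin{theo}[Informal]\label{inf:conv}
A convex property that is testable with $\Lambda$ samples is tolerantly testable with $\Oh(\Lambda^2)$ samples, by computing the distance of the empirical distribution from the property.
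\end{theo}

For a property given by linear inequalities this computation is a linear program. So Theorem~\ref{inf:conv} also removes label-invariance and the logarithmic factors from the efficient tester of~\cite[Theorem~1.2]{CFGMS}.

We do not claim that the dependence of our bounds on $\eta$ is optimal, or that the testers of Theorems~\ref{inf:sym} and~\ref{inf:gen} are computationally efficient. For convex properties a factor of $\log\Lambda$ remains between our upper and lower bounds.

\subsection{Related works}

P.~Valiant~\cite{Val} showed that testers of label-invariant properties see light elements only through a few moments. Valiant and Valiant~\cite{VV11} learned distributions over $[n]$ up to relabeling from $\Oh(n/\log n)$ samples, and Han, Jiao and Weissman~\cite{HJW} refined this by local moment matching. Canonne, Jain, Kamath and Li~\cite{CJKL} studied how tolerant identity testing depends on the proximity parameters. Our proof of Theorem~\ref{inf:sym} uses moment matching, with a guarantee in a mixture of $\ell_1$ and $\ell_2$ that is independent of $n$. We take from Vinayak, Kong, Valiant and Kakade~\cite{VKVK} the idea of expanding Chebyshev polynomials in the Bernstein basis.

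For general properties, the best earlier bound that we know of follows from work of Blanc and Valiant~\cite{BV} on adaptive and oblivious adversaries. Their theorem is not phrased in terms of testing, but it gives a $(\gamma,\gamma+\eps)$-tester with $\Oh(\Lambda^4\log^2n)$ samples. That tester accepts if a $\gamma/2$ fraction of the samples can be changed so that the original tester tends to accept a random subsample. Our tester for Theorem~\ref{inf:gen} has the same form, and like theirs it is analyzed by correlation rounding~\cite{BRS,RT}. The saving comes from conditioning on one bit per point instead of on the changed points. The added points are handled separately, in the spirit of the treatment of additive noise by Blanc, Lange, Malik and Tan~\cite{BLMT}. The lower bound $\widetilde\Omega(\Lambda\log n)$ in~\cite{BV} concerns the subsampling transformation, and is not a lower bound for a testing task.

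In the query model, Fischer and Fortnow~\cite{FF} separated tolerant from non-tolerant testing by attaching to the input a proof that can be erased at small cost. Theorem~\ref{inf:lb} adapts this idea to samples. For dense graphs, testing implies tolerant testing~\cite{FN}, and Carenini and Seth~\cite{CS} recently showed that the loss there is polynomial.

\paragraph*{Organization of the paper}
Section~\ref{sec:pre} fixes notation and lists the results that we quote. Section~\ref{sec:over} outlines the proofs. Theorems~\ref{inf:sym}, \ref{inf:gen}, \ref{inf:lb} and~\ref{inf:conv} are made precise and proved in Sections~\ref{sec:sym}, \ref{sec:gen}, \ref{sec:lb} and~\ref{sec:conv}, in that order.

\section{Notation and definitions}\label{sec:pre}

Distributions over $\Omega=[n]$ are viewed as vectors in $\R^n$. Logarithms are natural. We write $\one_B$ for the indicator vector of $B\subseteq\Omega$, $H$ for entropy, and $\cL(X\mid V)$ for the conditional law of $X$ given $V$. Variation distance is half of the $\ell_1$ distance.

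\begin{defi}[Property and distance]
A \emph{property} is a non-empty closed set $\cP$ of distributions over $\Omega$. It is \emph{label-invariant} if it is preserved by all permutations of $\Omega$, and \emph{convex} if it is a convex subset of $\R^n$. We put $\dist(D,\cP)=\min_{Q\in\cP}\|D-Q\|_1$, and call $D$ \emph{$\eps$-far} if $\dist(D,\cP)\ge\eps$.
\end{defi}

\begin{defi}[Tester]
A \emph{$(\gamma_1,\gamma_2)$-tester} for $\cP$ accepts with probability at least $\frac23$ when $\dist(D,\cP)\le\gamma_1$, and rejects with probability at least $\frac23$ when $\dist(D,\cP)\ge\gamma_2$.
\end{defi}

Given a $(0,\eps)$-tester with $\Lambda\ge1$ samples, a majority vote gives an \emph{amplified tester} with $s=\Theta(\Lambda)$ samples and error at most $0.01$. We write $\acc(Q)$ for its acceptance probability on $Q$. Thus $\acc(Q)\ge0.99$ for $Q\in\cP$, and $\acc(Q)>0.01$ implies $\dist(Q,\cP)<\eps$. In the upper bounds we always have $0\le\gamma\le2$ and $0<\eta\le1$.

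\subsection{Useful bounds}

Besides the inequalities of Hoeffding and Pinsker, we use the following facts.

\begin{obs}\label{obs:sub}
Let $\widehat Q$ be the empirical distribution of $k$ samples from $Q$. Averaged over $\widehat Q$, the law of $s$ samples from $\widehat Q$ is within variation distance $s^2/k$ of $Q^s$. Indeed, with probability at least $1-s^2/k$ no index in $[k]$ is used twice.
\end{obs}

\begin{lem}[Efron--Stein]\label{lem:es}
If a function of $m$ independent variables changes by at most $c$ when one variable changes, then its variance is at most $mc^2/2$.
\end{lem}

\begin{lem}[Gopengauz~\cite{Gop}, for one derivative]\label{lem:gop}
There is a constant $C_0$ such that for every $f\in C^1[0,1]$ and $L\ge9$, some polynomial $F$ of degree at most $L$ satisfies, for all $p\in[0,1]$,
\[
|f(p)-F(p)|\le C_0\,h\,\omega(f',h)\quad\text{and}\quad|f'(p)-F'(p)|\le C_0\,\omega(f',h).
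\]
Here $h=\sqrt{p(1-p)}/L$ and $\omega(f',h)=\max_{|u-v|\le h}|f'(u)-f'(v)|$.
\end{lem}

\begin{lem}[Erd\H{o}s and Sachs~\cite{ES}]\label{lem:girth}
For every $d\ge3$ there is $c_d>0$ such that for every sufficiently large even $k$, some $d$-regular graph on $k$ vertices has girth at least $c_d\log k$.
\end{lem}

\begin{lem}\label{lem:known}
\emph{(i)} Identity to a known distribution over $[k]$ has a $(0,\delta)$-tester with $\Oh(\sqrt k/\delta^2)$ samples~\cite{VV17}. \emph{(ii)} For constants $0<\eps_1<\eps_2\le1$, an $(\eps_1,\eps_2)$-tester for uniformity over $[k]$ needs $\Omega(k/\log k)$ samples~\cite{VV11,CJKL}.
\end{lem}

\section{Overview of our results}\label{sec:over}

\subsection{Overview of Theorem~\ref{inf:sym}}
The tester of~\cite{CFGMS} learns the heavy elements in $\ell_1$. We show that it is enough to learn the sorted distribution in $\ell_2$, to accuracy about $1/\Lambda$. A label-invariant tester with $\Lambda$ samples cannot notice a perturbation of this size on the light elements, and on the heavy elements such a perturbation is small in $\ell_1$. The empirical distribution reaches this accuracy with $\Oh(\Lambda^2)$ samples. To gain a logarithm we estimate $\Oh(\Lambda)$ Chebyshev moments instead. They determine the sorted distribution up to an $\ell_2$ error of order $1/\Lambda$ and a small $\ell_1$ error.

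\subsection{Overview of Theorem~\ref{inf:gen} and Theorem~\ref{inf:conv}}
A distribution close to $\cP$ is repaired by removing some mass and adding other mass. We search for such a repair on the sample. By Observation~\ref{obs:sub}, the added part can be described by a multiset of $\Oh(\Lambda^2)$ points, which takes $\Oh(\Lambda^2\log(2+n/\Lambda^2))$ bits. The removed part can depend on the sample in an arbitrary way. However, once we reveal $\Oh(\Lambda^2)$ sample points and whether each was removed, any $\Oh(\Lambda)$ further points are nearly independent. They then look like samples from one distribution. Few bits about these points have been revealed, so that distribution is a repair of the input itself. For convex properties, Jensen's inequality replaces this argument.

\subsection{Overview of Theorem~\ref{inf:lb}}
Most of the mass describes a word of length $\Theta(k\ell)$, one letter per sample. The word should consist of the differences of a vertex labeling along the edges of a graph of large girth. The remaining mass is a proof that lists the labeling in $\Theta(k)$ pieces of $\Theta(\ell)$ letters, one piece per sample. Since $\ell$ can be about $\log(n/k)$, the pieces fit into the universe. A tester finds inconsistencies after $\Oh(\sqrt k)$ samples, by the birthday paradox. A tolerant tester may be given no proof, and then it learns nothing until it has sampled a cycle. That takes $\Omega(k\ell)$ samples.

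\section{Label-invariant properties (Proof of Theorem~\ref{inf:sym})}\label{sec:sym}

\begin{theo}[Upper bound of Theorem~\ref{inf:sym} formalized]\label{thm:sym}
Let $\cP$ be a label-invariant property that has a $(0,\eps)$-tester with $\Lambda$ samples. For all $\gamma$ and $\eta$, it has a $(\gamma,\gamma+\eps+\eta)$-tester with sample complexity
\[
\Oh\left(\frac{\Lambda^2}{\log(2+\eta^2\Lambda)}+\frac{\Lambda}{\eta^2}\right).
\]
\end{theo}

The proof rests on three lemmas, which are proved in Section~\ref{sec:symlem}. Only the first uses the tester.

\begin{lem}\label{lem:stab}
There are absolute constants $c_1,C_1>0$ such that the following holds for $\cP$ as above. Let $D,D'$ be distributions, and let $B\subseteq\Omega$ satisfy $\|(D-D')\one_{\Omega\setminus B}\|_2\le\delta\le c_1/\Lambda$. Then
\[
\dist(D,\cP)<\dist(D',\cP)+\eps+2\|(D-D')\one_B\|_1+C_1\sqrt\Lambda\,\delta .
\]
\end{lem}

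\begin{defi}[Chebyshev moments]
Let $\phi_j$ be the polynomial of degree $j$ with $\phi_j(\frac{1-\cos\theta}{2})=\cos j\theta$. For a given $L$, define $\mu(D)=(\mu_0(D),\dots,\mu_{L-1}(D))$ by
\[
\mu_j(D)=\sum_{x\in\Omega}\int_0^{D(x)}\phi_j(u)\,du .
\]
\end{defi}

\begin{lem}\label{lem:mom}
There is an absolute constant $C_2$ such that the following holds for $L\ge9$ and $\sigma>0$. If $D$ and $D'$ are non-increasing on $[n]$ and $\|\mu(D)-\mu(D')\|_2\le\sigma$, then some $B\subseteq\Omega$ satisfies
\[
\|(D-D')\one_B\|_1\le C_2\sigma\quad\text{and}\quad\|(D-D')\one_{\Omega\setminus B}\|_2\le C_2/L .
\]
\end{lem}

\begin{lem}\label{lem:est}
Let $m\ge2L$. From $m+1$ samples of $D$ one can compute $\widehat\mu$ such that, with probability at least $\frac23$, $\|\widehat\mu-\mu(D)\|_2\le10\,e^{2L^2/m}\sqrt{L/m}$.
\end{lem}

\subsection{Proof of Theorem~\ref{thm:sym}}

Let $K$ be a sufficiently large integer constant.

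First suppose that $\eta^2\Lambda\le1$. Let $\widehat D$ be the empirical distribution of $m=\lceil K\Lambda/\eta^2\rceil\ge K\Lambda^2$ samples. Accept if and only if some $D'$ has $\dist(D',\cP)\le\gamma$ and $\|D'-\widehat D\|_2\le\sqrt{3/m}$. Since $\E\|\widehat D-D\|_2^2\le1/m$, we have $\|\widehat D-D\|_2\le\sqrt{3/m}$ with probability at least $\frac23$. Assume this event. If $\dist(D,\cP)\le\gamma$, then $D'=D$ makes us accept. If we accept, then Lemma~\ref{lem:stab} with $B=\emptyset$ and $\delta=2\sqrt{3/m}$ gives $\dist(D,\cP)<\gamma+\eps+\eta$.

Now suppose that $\eta^2\Lambda>1$. Put
\[
L=K\Lambda,\qquad t=\tfrac18\log(2+\eta^2\Lambda),\qquad m=\lceil L^2/t\rceil,\qquad\sigma=10\,e^{2L^2/m}\sqrt{L/m}.
\]
Since $t\le\Lambda$, we have $m\ge2L$. The tester is as follows.
\begin{enumerate}
\item Draw $m+1$ samples and compute the estimate $\widehat\mu$ of Lemma~\ref{lem:est}.
\item ACCEPT if some $D'$ has $\dist(D',\cP)\le\gamma$ and $\|\mu(D')-\widehat\mu\|_2\le\sigma$. Otherwise REJECT.
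\end{enumerate}

\paragraph*{Sample complexity.} The tester uses $\Oh(\Lambda^2/\log(2+\eta^2\Lambda))$ samples.

\paragraph*{Correctness of the algorithm.}
Using $\sqrt t\le e^{2t}$ and $\eta^2\Lambda>1$, we get
\[
\sigma\le10\,e^{2t}\sqrt{t/L}\le10\sqrt{(2+\eta^2\Lambda)/L}\le10\,\eta\sqrt{3/K}.
\]
With probability at least $\frac23$ we have $\|\mu(D)-\widehat\mu\|_2\le\sigma$, and we assume this event. If $\dist(D,\cP)\le\gamma$, then $D'=D$ makes the tester accept.

Conversely, suppose that it accepts because of $D'$. Then $\|\mu(D)-\mu(D')\|_2\le2\sigma$. Sorting a distribution changes neither its moments nor its distance from $\cP$, so we may assume that $D$ and $D'$ are non-increasing. Apply Lemma~\ref{lem:mom}, and then Lemma~\ref{lem:stab} with $\delta=C_2/L\le c_1/\Lambda$. Since $\sqrt\Lambda/L\le\eta/K$, this gives
\[
\dist(D,\cP)<\gamma+\eps+4C_2\sigma+C_1C_2\sqrt\Lambda/L\le\gamma+\eps+\eta . \tag*{\qed}
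\]

\subsection{Proof of Lemma~\ref{lem:stab}, Lemma~\ref{lem:mom} and Lemma~\ref{lem:est}}\label{sec:symlem}

For Lemma~\ref{lem:stab} we modify the amplified tester. Draw a Poisson number of samples, with mean $\lambda_0=\Oh(\Lambda)$ large enough that we get at least $s$ samples with probability $0.99$. Relabel them by a uniformly random permutation of $\Omega$ and run the amplified tester, rejecting if there are too few samples. By label-invariance the error is at most $0.02$.

On input $Q$, the numbers $N_x$ of occurrences of the elements are independent Poisson variables with means $\lambda_0Q(x)$. Given $N=(N_x)_{x\in\Omega}$, the acceptance probability is a symmetric function $T(N)\in[0,1]$. Put $a(Q)=\E\,T(N)$. The following claim is an $\ell_2$ counterpart of the moment comparison in~\cite{Val}.

\begin{cl}\label{cl:l2}
Let $Q,Q'$ be distributions with $Q(x),Q'(x)\le1/\lambda_0$ whenever $Q(x)\ne Q'(x)$. Then $|a(Q)-a(Q')|\le2\lambda_0\|Q-Q'\|_2$.
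\end{cl}

\begin{proof}
Let $v=\lambda_0(Q'-Q)$, and let $N$ have means $\lambda=\lambda_0Q+\tau v$ for $\tau\in(0,1)$. Sums below range over the $x$ with $v_x\ne0$, for which $0<\lambda_x\le1$. Let $e_x$ be the $x$-th unit vector. Define $T^*(N)=T(N+e_z)$ for any $z$ with $N_z=0$. By symmetry this does not depend on $z$. If there is no such $z$, put $T^*(N)=0$. Since $\sum_xv_x=0$,
\[
\frac{d}{d\tau}\E\,T(N)=\sum_xv_x\,\E[T(N+e_x)-T(N)]=\sum_xv_x\,\E[T(N+e_x)-T^*(N)].
\]
The last bracket vanishes when $N_x=0$. We may therefore multiply it by $u_x(N_x)$, where $u_x(0)=1-e^{\lambda_x}$ and $u_x(j)=1$ for $j\ge1$. Put $w_x(0)=0$ and $w_x(j)=j\,u_x(j-1)/\lambda_x$ for $j\ge1$. The Poisson identity $\E\,G(N+e_x)=\E[G(N)N_x/\lambda_x]$ turns the derivative into
\[
\E\Big[T(N)\sum_xv_xw_x(N_x)\Big]-\E\Big[T^*(N)\sum_xv_xu_x(N_x)\Big].
\]
We have $\E\,u_x(N_x)=0$ and $\E\,u_x(N_x)^2=e^{\lambda_x}-1\le2$. The same identity gives $\E\,w_x(N_x)=0$ and
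\[
\E\,w_x(N_x)^2=\frac{\E[(N_x+1)u_x(N_x)^2]}{\lambda_x}=1+\frac{e^{\lambda_x}-1}{\lambda_x}\le e .
\]
So both inner sums have mean zero, and we may subtract $\frac12$ from $T$ and $T^*$. By independence and Cauchy--Schwarz, the derivative has absolute value at most $\frac12(\sqrt e+\sqrt2)\|v\|_2\le2\|v\|_2$. Integrating over $\tau$ proves the claim.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:stab}]
Choose $c_1$ so that $\delta\le1/(4\lambda_0)$. Let $\Delta=D-D'$, and let $Q\in\cP$ be closest to $D'$. Add to $B$ the at most $2\lambda_0$ elements with $Q(x)>1/(2\lambda_0)$, and call the result $B'$. By Cauchy--Schwarz,
\[
b:=\|\Delta\one_{B'}\|_1\le\|\Delta\one_B\|_1+\sqrt{2\lambda_0}\,\delta .
\]
Define $g(x)=0$ on $B'$ and $g(x)=\max\{\Delta(x),-Q(x)\}$ elsewhere. Let $r=\sum_{x\notin B'}(g(x)-\Delta(x))\ge0$.

Note that $Q+\Delta-D=Q-D'$. If $x\notin B'$ and $g(x)>\Delta(x)$, then $Q(x)+\Delta(x)<Q(x)+g(x)=0\le D(x)$. So at such an $x$, using $g$ in place of $\Delta$ lowers the distance to $D(x)$ by exactly $g(x)-\Delta(x)$. Hence
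\[
\|Q+g-D\|_1\le\|Q-D'\|_1-r+b .
\]
Also $|\sum_xg(x)|\le r+b$, because $\Delta$ sums to zero. Scale down either the positive or the negative part of $g$ to get a vector $g'$ that sums to zero. Then $\|g-g'\|_1\le r+b$, and $Q'=Q+g'$ is a distribution with
\[
\|Q'-D\|_1\le\dist(D',\cP)+2b .
\]
We have $|g'|\le|\Delta|\one_{\Omega\setminus B'}$ pointwise. Thus $\|Q'-Q\|_2\le\delta$, and both $Q$ and $Q'$ are at most $1/\lambda_0$ wherever they differ. Claim~\ref{cl:l2} gives $a(Q')\ge0.98-\frac12>0.02$. Therefore $\dist(Q',\cP)<\eps$, and the triangle inequality finishes the proof.
\end{proof}

The next proof starts with a truncated form of the comparison between Wasserstein and Zolotarev distances (see Rio~\cite{Rio}).

\begin{proof}[Proof of Lemma~\ref{lem:mom}]
Let $\Delta=D-D'$ and $\rho=1/(L^2\sigma)$. Let $I_x$ be the open interval between $D(x)$ and $D'(x)$. Let $U_+$ be the union of the $I_x$ with $\Delta(x)>0$, and $U_-$ the union of those with $\Delta(x)<0$. These two sets are disjoint. Indeed, $D'(x)<u<D(x)$ and $D(y)<u<D'(y)$ would force both $x<y$ and $y<x$. Define
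\[
\psi(u)=\min\{\rho,\dist(u,\R\setminus U_+)\}-\min\{\rho,\dist(u,\R\setminus U_-)\},\qquad f(p)=\int_0^p\psi(u)\,du .
\]
The function $\psi$ is $2$-Lipschitz and $|\psi|\le\rho$. On $I_x$ it has the sign of $\Delta(x)$, and on the middle half of $I_x$ we have $|\psi|\ge\min\{\rho,|\Delta(x)|/4\}$. So
\begin{equation}\label{eq:huber}
f(D(x))-f(D'(x))\ge\tfrac18\min\{\Delta(x)^2,\rho|\Delta(x)|\}.
\end{equation}

Lemma~\ref{lem:gop} gives a polynomial $F$ of degree at most $L$ with $|f(p)-F(p)|\le2C_0p/L^2$ and $|F'(p)|\le(1+2C_0)\rho$ on $[0,1]$. In particular $F(0)=0$. Write $F'=\sum_{j<L}b_j\phi_j$, so that $\sum_xF(D(x))=\sum_jb_j\mu_j(D)$, and likewise for $D'$. Parseval's identity for cosine series gives $\|b\|_2\le\sqrt2\,(1+2C_0)\rho$. Summing~\eqref{eq:huber} over $x$, we obtain
\[
\frac18\sum_x\min\{\Delta(x)^2,\rho|\Delta(x)|\}\le\frac{4C_0}{L^2}+\|b\|_2\,\sigma=\Oh(L^{-2}).
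\]
For $B=\{x:|\Delta(x)|>\rho\}$, this says that $\|\Delta\one_{\Omega\setminus B}\|_2^2=\Oh(L^{-2})$ and $\|\Delta\one_B\|_1=\Oh(1/(\rho L^2))=\Oh(\sigma)$.
\end{proof}

For Lemma~\ref{lem:est} we need to bound Bernstein coefficients. The bound in~\cite{VKVK} has an extra factor polynomial in $m$, which we cannot afford.

\begin{cl}\label{cl:bern}
Let $j\le m/2$ and write $\phi_j(u)=\sum_{h=0}^m\beta_h\binom mhu^h(1-u)^{m-h}$. Then $|\beta_h|\le4e^{2j^2/m}$ for all $h$.
\end{cl}

\begin{proof}
We have $|\beta_0|=|\beta_m|=1$, so let $0<h<m$. Substituting $u=z/(1+z)$ gives the polynomial identity
\[
\sum_{i=0}^m\beta_i\binom miz^i=(1+z)^{m-j}\cdot\frac{(1+\mathrm i\sqrt z)^{2j}+(1-\mathrm i\sqrt z)^{2j}}{2},
\]
as one checks on $z=\tan^2(\theta/2)$. Put $p=h/m$ and $r=p/(1-p)$. For $z=re^{\mathrm i\theta}$ with $|\theta|\le\pi$, let $y=2\sqrt{p(1-p)}\,|\sin(\theta/2)|$. Then
\[
|1+z|^2=(1+r)^2(1-y^2),\qquad|1\pm\mathrm i\sqrt z|^2\le(1+r)(1+y).
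\]
Hence the polynomial has modulus at most
\[
(1+r)^me^{-my^2/4+jy}\le(1+r)^me^{2j^2/m-my^2/8}.
\]
Since $y^2\ge4p(1-p)\theta^2/\pi^2$, Cauchy's formula on the circle $|z|=r$ yields
\[
|\beta_h|\binom mh\frac{r^h}{(1+r)^m}\le\frac{e^{2j^2/m}}{2\pi}\int_{\R}e^{-mp(1-p)\theta^2/(2\pi^2)}d\theta=e^{2j^2/m}\sqrt{\frac{\pi}{2mp(1-p)}} .
\]
The factor multiplying $|\beta_h|$ is $\binom mhp^h(1-p)^{m-h}$, which is at least $(8mp(1-p))^{-1/2}$ \cite[Lemma~17.5.1]{CT}. So $|\beta_h|\le\sqrt{4\pi}\,e^{2j^2/m}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:est}]
Fix $j<L$ and let $\beta_h$ be as in Claim~\ref{cl:bern}. Put $G(i)=\frac1{m+1}\sum_{h<i}\beta_h$ and $\widehat\mu_j=\sum_xG(N_x)$, where $N_x$ counts the samples equal to $x$. If $N$ is binomial with parameters $m+1$ and $p$, then $\E\,G(N)$ vanishes at $p=0$, and its derivative in $p$ is $\phi_j(p)$. Hence $\E\,\widehat\mu_j=\mu_j(D)$.

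Changing one sample changes $\widehat\mu_j$ by at most $8e^{2L^2/m}/(m+1)$. By Lemma~\ref{lem:es}, $\E\|\widehat\mu-\mu(D)\|_2^2\le32Le^{4L^2/m}/m$. Markov's inequality completes the proof.
\end{proof}

\subsection{Optimality}

Uniformity shows that Theorem~\ref{thm:sym} is tight when $n$ is about $\Lambda^2$. A variant of it works for all larger $n$.

\begin{theo}[Lower bound of Theorem~\ref{inf:sym} formalized]\label{thm:symlb}
Let $n\ge2k\ge4$. The label-invariant convex property $\cP=\{Q:\|Q\|_2^2\le1/k\}$ has a $(0,\eps)$-tester with $\Oh(\sqrt k/\eps^2)$ samples for every $\eps$. Every $(\frac1{20},\frac1{10})$-tester for it needs $\Omega(k/\log k)$ samples.
\end{theo}

\begin{proof}
Let $U_i$ be uniform on $[i]$. If $D$ is $\eps$-far, then $(1-\frac\eps4)D+\frac\eps4U_n\notin\cP$. Since $\|Q\|_2^2=\frac1n+\|Q-U_n\|_2^2$ for every distribution $Q$, we get
\[
\|D\|_2^2>\tfrac1n+(1+\tfrac\eps2)(\tfrac1k-\tfrac1n)\ge(1+\tfrac\eps4)/k .
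\]
Among $r$ samples, the fraction of colliding pairs has mean $p=\|D\|_2^2$ and variance $\Oh(p/r^2+p^{3/2}/r)$, as in~\cite{GR}. By Chebyshev's inequality, comparing it with $(1+\frac\eps8)/k$ gives a tester with $r=\Oh(\sqrt k/\eps^2)$.

Now let $D$ be supported on $[k]$. Since $U_k\in\cP$, we have $\dist(D,\cP)\le\|D-U_k\|_1$. Conversely, suppose that $Q\in\cP$ and $\|D-Q\|_1\le\delta$. Then $Q([k])\ge1-\delta/2$, so $\|Q-U_k\|_2^2\le\frac2k-\frac2kQ([k])\le\delta/k$. Hence $\|D-U_k\|_1\le\sqrt\delta+3\delta/2$, which is less than $\frac12$ for $\delta=\frac1{10}$. So a $(\frac1{20},\frac1{10})$-tester for $\cP$ is a $(\frac1{20},\frac12)$-tester for uniformity over $[k]$, and Lemma~\ref{lem:known}(ii) applies.
\end{proof}

For a constant $\eps<\frac1{20}$ and $\Lambda\le\sqrt n$, taking $k$ to be a small constant multiple of $\Lambda^2$ matches Theorem~\ref{thm:sym}.

\section{Arbitrary properties (Proof of Theorem~\ref{inf:gen})}\label{sec:gen}

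\begin{theo}[Theorem~\ref{inf:gen} formalized]\label{thm:gen}
Let $\cP$ be any property that has a $(0,\eps)$-tester with $\Lambda$ samples. For all $\gamma$ and $\eta$, it has a $(\gamma,\gamma+\eps+\eta)$-tester with sample complexity
\[
\Oh\left(\eta^{-2}\min\left\{n,\ \Lambda^2\log\left(2+\frac n{\Lambda^2}\right)\right\}\right).
\]
\end{theo}

The bound $\Oh(n/\eta^2)$ follows by learning $D$, so we prove the other one. Recall that the amplified tester uses $s$ samples. Let $k=100s^2$, and let $\cR$ be the set of distributions whose masses are all multiples of $1/k$. Put
\[
M=\log(3|\cR|)+k,\qquad m=\lceil1600M/\eta^2\rceil,\qquad\theta=\gamma/2+\eta/10 .
\]

\begin{defi}[Repair]
A pair $z=(x,b)\in\Omega\times\{0,1\}$ is \emph{marked} if $b=1$. Its \emph{repair} by a distribution $R$ is $x$ if it is unmarked, and a fresh sample from $R$ if it is marked. For a sequence $Z$ of $m$ pairs, $\val(Z,R)$ is the probability that the amplified tester accepts the repairs of $s$ entries of $Z$, chosen uniformly without replacement.
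\end{defi}

The tester is as follows.
\begin{enumerate}
\item Draw samples $x_1,\dots,x_m$ from $D$.
\item ACCEPT if there are $R\in\cR$ and bits $b_1,\dots,b_m$ with $\sum_ib_i\le\theta m$, such that $Z=((x_i,b_i))_{i\le m}$ has $\val(Z,R)\ge\frac12$. Otherwise REJECT.
\end{enumerate}

Its soundness is the content of the next lemma.

\begin{lem}\label{lem:round}
If this tester accepts $D$ with probability at least $\frac13$, then some distribution $Q$ has $\|Q-D\|_1\le\gamma+\eta$ and $\acc(Q)\ge0.1$.
\end{lem}

\subsection{Proof of Theorem~\ref{thm:gen}}

\paragraph*{Sample complexity.} We have $|\cR|\le\binom{n+k}{k}\le(e(1+n/k))^k$. So $M=\Oh(\Lambda^2\log(2+n/\Lambda^2))$, and $m$ is as claimed.

\paragraph*{Correctness of the algorithm.}
Suppose that $Q\in\cP$ and $\|D-Q\|_1\le\gamma$. Write $Q=\min\{D,Q\}+\theta_0R_0$, where $R_0$ is a distribution and $\theta_0\le\gamma/2$. Mark each $x_i$ independently with probability $1-\min\{1,Q(x_i)/D(x_i)\}$. Then the $b_i$ are independent with mean $\theta_0$, and the repairs by $R_0$ are independent samples from $Q$.

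Let $R\in\cR$ be the empirical distribution of $k$ independent samples from $R_0$. Observation~\ref{obs:sub} gives $\E\,\val(Z,R)\ge0.98$, so $\val(Z,R)\ge\frac12$ with probability at least $0.96$. By Hoeffding's inequality, $\sum_ib_i\le\theta m$ with probability at least $0.99$. Hence the tester accepts with probability at least $0.95$.

If instead $D$ is $(\gamma+\eps+\eta)$-far, then every $Q$ within distance $\gamma+\eta$ of $D$ is $\eps$-far, and so has $\acc(Q)\le0.01$. By Lemma~\ref{lem:round}, the tester accepts with probability less than $\frac13$. \qed

\subsection{Proof of Lemma~\ref{lem:round}}

Condition on acceptance, choose a witness $(R,b_1,\dots,b_m)$ for each accepted sample, and then permute the $m$ pairs uniformly at random. We obtain a random $R$ and a random sequence $Z=(z_1,\dots,z_m)$, with $z_i=(x_i,b_i)$. Write $X=(x_1,\dots,x_m)$. The following hold.
\begin{enumerate}
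\item[(a)] Given $R$, the sequence $Z$ is exchangeable. It always has at most $\theta m$ marked entries.
\item[(b)] $\Pr[X=\xi]\le3D^m(\xi)$ for every $\xi\in\Omega^m$.
\item[(c)] For any $s$ fixed distinct positions, the amplified tester accepts the repairs of those entries by $R$ with probability at least $\frac12$.
\end{enumerate}
For $0\le t<m$, let $W_t=(R,z_1,\dots,z_t)$ and $\pi_t=\cL(z_{t+1}\mid W_t)$. By (a), $\pi_t=\cL(z_i\mid W_t)$ for every $i>t$.

\begin{cl}\label{cl:prod}
For some $t<k$, the expected variation distance between $\cL(z_{t+1},\dots,z_{t+s}\mid W_t)$ and $\pi_t^s$ is at most $0.1$.
\end{cl}

\begin{proof}
Let $\nu$ be the product of $D$ and a uniform bit, and put
\[
h_t=\E\,\KL(\pi_t\,\|\,\nu)=\E\log\frac1{\nu(z_1)}-H(z_{t+1}\mid W_t).
\]
These numbers are non-negative. They are non-decreasing in $t$, by exchangeability and because conditioning reduces entropy. By (b), $\Pr[Z=\zeta\mid R=r]\le3\cdot2^m\nu^m(\zeta)/\Pr[R=r]$. The chain rule therefore gives
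\[
\sum_{t<m}h_t=\E\,\KL(\cL(Z\mid R)\,\|\,\nu^m)\le\log3+m\log2+H(R)\le m .
\]
Since $k\le m/2$, it follows that $h_k\le2$. So one of the $100s$ values $t\in\{0,s,2s,\dots,k-s\}$ has $h_{t+s}-h_t\le1/(50s)$. For this $t$,
\[
\E\,\KL(\cL(z_{t+1},\dots,z_{t+s}\mid W_t)\,\|\,\pi_t^s)=\sum_{j=0}^{s-1}(h_{t+j}-h_t)\le\frac1{50}.
\]
The inequalities of Pinsker and Jensen give the claim.
\end{proof}

Fix this $t$, and let $\overline D=\cL(x_{t+1}\mid W_t)$.

\begin{cl}\label{cl:close}
$\E\|\overline D-D\|_1\le\eta/20$.
\end{cl}

\begin{proof}
Let $V=(R,b_1,\dots,b_t)$, which takes at most $|\cR|2^t$ values. By (b),
\[
\E\,\KL(\cL(X\mid V)\,\|\,D^m)\le\log3+H(V)\le M .
\]
Expand the left side by the chain rule, and drop the first $t$ terms. For $i>t$, the variables $V,x_1,\dots,x_{i-1}$ determine $W_t$. So by convexity the $i$-th term is at least $\E\,\KL(\cL(x_i\mid W_t)\,\|\,D)=\E\,\KL(\overline D\,\|\,D)$. Hence $\E\,\KL(\overline D\,\|\,D)\le M/(m-t)\le2M/m$. Pinsker's inequality gives $\E\|\overline D-D\|_1\le\sqrt{4M/m}\le\eta/20$.
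\end{proof}

Let $Q$ be the law of the repair by $R$ of a pair drawn from $\pi_t$. It is determined by $W_t$. By (c) and Claim~\ref{cl:prod}, $\E\,\acc(Q)\ge0.4$, so $\acc(Q)\ge0.1$ with probability at least $\frac13$. By Claim~\ref{cl:close}, $\|\overline D-D\|_1\le\eta/4$ with probability at least $\frac45$. Fix a value of $W_t$ for which both events occur.

By (a), a pair drawn from $\pi_t$ is marked with probability at most $\theta m/(m-t)\le\theta+4k/m\le\theta+\eta/10$. Therefore $\|Q-\overline D\|_1\le\gamma+0.4\eta$, and $\|Q-D\|_1\le\gamma+\eta$. \qed

\begin{rem}[No slack]
Take $\eta=1/(10s)$. Moving the distribution $Q$ of Lemma~\ref{lem:round} towards $D$ by at most $\eta$ brings it within $\gamma$ of $D$, and lowers $\acc(Q)$ by at most $s\eta/2=0.05$. The resulting distribution is still not $\eps$-far. So we get a $(\gamma,\gamma+\eps)$-tester with $\Oh(\Lambda^4\log(2+n/\Lambda^2))$ samples. Thus we improve on the bound that follows from~\cite{BV} also when no slack is allowed.
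\end{rem}

\section{A super-quadratic gap (Proof of Theorem~\ref{inf:lb})}\label{sec:lb}

\begin{theo}[Theorem~\ref{inf:lb} formalized]\label{thm:lb}
Fix $\eps>0$ and $0<\gamma_1<\gamma_2<2$. For all sufficiently large integers $\Lambda$ and $n$, some property over $[n]$ has a $(0,\eps)$-tester with at most $\Lambda$ samples, while every $(\gamma_1,\gamma_2)$-tester for it needs $\Omega(\min\{n,\Lambda^2\log(2+n/\Lambda^2)\})$ samples.
\end{theo}

The thresholds for $\Lambda$ and $n$ are constants, so $\Lambda$ may stay fixed while $n$ grows. In this section, implied constants may depend on $\gamma_1$ and $\gamma_2$. Put $\theta=\gamma_1/2$, $\xi=(2-\gamma_2)/4$ and $q=\lceil1/\xi\rceil$. Fix $d\ge3$ with $q^2e^{-2\xi^2d}\le0.01$. Let $k$ and $\ell$ be positive even integers with $2dkq^{2\ell}\le n$.

\paragraph*{The graph.}
Permutations $\sigma_1,\dots,\sigma_d$ of $[k]$ define a $d$-regular bipartite multigraph $G$, in which the edge $(u,i)$, of color $i$, joins the left vertex $u$ to the right vertex $\sigma_i(u)$. We can choose them so that $G$ has girth at least $c_d\log k$. To do so, take the bipartite double cover of the graph in Lemma~\ref{lem:girth} and split it into perfect matchings. For bounded $k$ any permutations work, after decreasing $c_d$, since the girth is always at least $2$. Choose permutations $\tau_1,\dots,\tau_d$ of $[\ell]$ in the same way.

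Let $V$ and $E$ be the vertex and edge sets of $G$. For $e=(u,i)$, write $e^-$ and $e^+$ for its left and right endpoints, and put $\tau_e=\tau_i$. Let $\Gamma$ be the multigraph on $V\times[\ell]$ whose edge $(e,j)$ joins $(e^-,j)$ to $(e^+,\tau_e(j))$. It is $d$-regular and has $N=dk\ell$ edges. Consecutive edges of a cycle of $\Gamma$ have different colors, so the cycle projects to a closed non-backtracking walk in each of the two factors. Hence the girth $g$ of $\Gamma$ satisfies
\begin{equation}\label{eq:girth}
g\ge\max\{2,\tfrac12c_d\log(k\ell)\}.
\end{equation}
A \emph{labeling} is a tuple $y=(y_v)_{v\in V}$ with $y_v\in\Z_q^\ell$. It defines $\partial y(e,j)=y_{e^-}(j)-y_{e^+}(\tau_e(j))$.

\paragraph*{The property.}
Each $e\in E$ has two \emph{cells} of \emph{symbols}.
\begin{itemize}
\item The \emph{data cell} consists of the symbols $(e,j,a)$ with $j\in[\ell]$ and $a\in\Z_q$. Such a symbol \emph{agrees} with $y$ if $a=\partial y(e,j)$.
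\item The \emph{proof cell} consists of the symbols $(e,\alpha,\beta)$ with $\alpha,\beta\in\Z_q^\ell$. Such a symbol \emph{agrees} with $y$ if $\alpha=y_{e^-}$ and $\beta=y_{e^+}$.
\end{itemize}
There are at most $2dkq^{2\ell}\le n$ symbols, and we identify them with elements of $[n]$. The unused elements form one more cell. Let $\kappa$ be the distribution on cells that gives mass $\theta/(dk)$ to each proof cell and $(1-\theta)/(dk)$ to each data cell. Let $S_y$ be the set of symbols that agree with $y$. The property $\cP_{k,\ell}$ consists of the distributions that have cell marginal $\kappa$ and are supported on $S_y$ for some $y$.

\begin{lem}\label{lem:easy}
For every $\eps$, the property $\cP_{k,\ell}$ has a $(0,\eps)$-tester with $\Oh(\sqrt k/\eps^2)$ samples.
\end{lem}

\begin{lem}\label{lem:hard}
Every $(\gamma_1,\gamma_2)$-tester for $\cP_{k,\ell}$ needs $\Omega(k\ell)$ samples.
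\end{lem}

\subsection{Proof of Theorem~\ref{thm:lb}}
Let $k=2\lfloor c\min\{\Lambda^2,n\}\rfloor$. Here $c>0$ is a constant small enough that the tester of Lemma~\ref{lem:easy} uses at most $\Lambda$ samples and $2dkq^4\le n$. For large $\Lambda$ and $n$ we have $k\ge2$. Let $\ell$ be the largest even integer with $2dkq^{2\ell}\le n$. Then $\ell\ge2$ and $\ell=\Omega(\log(2+n/k))$. Lemma~\ref{lem:hard} gives the stated bound. \qed

\subsection{Proof of Lemma~\ref{lem:easy} and Lemma~\ref{lem:hard}}

\begin{proof}[Proof of Lemma~\ref{lem:easy}]
Two symbols \emph{conflict} if no labeling agrees with both. Put $\delta=\theta^2\eps/(96d)$. The tester has two steps.
\begin{enumerate}
\item Test whether the cell marginal of $D$ equals $\kappa$ or is $\delta$-far from it, with error $0.1$, by Lemma~\ref{lem:known}(i). REJECT if this test rejects.
\item Draw two batches of $r$ samples. REJECT if a sample of the first batch conflicts with a sample of the second. Otherwise ACCEPT.
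\end{enumerate}
A distribution in $\cP_{k,\ell}$ is accepted with probability at least $0.9$. Now let $D$ be $\eps$-far. We may assume that its cell marginal is within $\delta$ of $\kappa$, since otherwise the first step rejects it.

Scale $D$ down in each cell whose mass exceeds that under $\kappa$, until the two are equal, and call the result $D^-$. Then add mass to $D^-$ to get a distribution $D'$ with cell marginal $\kappa$. Each of these steps changes mass at most $\delta/2$, so $D'$ is $\eps/2$-far. Every cell of positive mass meets $S_y$, and mass can be moved within cells. Hence $\dist(D',\cP_{k,\ell})\le2D'(\Omega\setminus S_y)$, and
\begin{equation}\label{eq:viol}
D'(\Omega\setminus S_y)\ge\eps/4\quad\text{for every labeling }y .
\end{equation}

For a measure $F$, let $p(F)$ be the $(F\times F)$-mass of the conflicting pairs. We bound $p(D')$ from below by decoding a random labeling. For each $e$, independently draw $\omega_e$ from $D'$ conditioned on the proof cell of $e$. For each vertex $v$, fix an incident edge $e(v)$, and let $y_v$ be the value that $\omega_{e(v)}$ assigns to $v$. Now draw a fresh $\omega$ from $D'$. Its edge $e$ is uniform in $E$. Draw a fresh $\omega'$ from $D'$ conditioned on the proof cell of $e$.

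If $\omega\notin S_y$, then either $\omega$ conflicts with $\omega'$, or $\omega'\notin S_y$. In the latter case, $\omega'$ conflicts with $\omega_{e(v)}$ for one of the two endpoints $v$ of $e$. The law of each of these three pairs is pointwise at most $(dk/\theta^2)\,D'\times D'$. So~\eqref{eq:viol} gives $p(D')\ge\theta^2\eps/(12dk)$.

Symbols can conflict only if their edges share an endpoint. So each symbol conflicts with symbols in at most $4d$ cells, whose total mass under $D'$, and hence under $D^-$, is at most $4/k$. Consequently
\[
p:=p(D^-)\ge p(D')-\frac{4\delta}{k}\ge\frac{\theta^2\eps}{24dk}.
\]
For the analysis, keep each sample $\omega$ of the second step with probability $D^-(\omega)/D(\omega)$. Let $Y$ count the conflicting pairs of kept samples, one from each batch. Then $\E Y=r^2p$ and $\Var Y\le r^2p+2r^3p\cdot4/k$. Thus
\[
\Pr[Y=0]\le\frac1{r^2p}+\frac8{rpk},
\]
which is at most $0.1$ for some $r=\Oh(\sqrt{k/\eps}+1/\eps)$. The two steps together use $\Oh(\sqrt k/\eps^2)$ samples.
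\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:hard}]
For $z:E\times[\ell]\to\Z_q$, let $D_z$ be uniform on the $N$ data symbols $(e,j,z(e,j))$. We compare two ways of choosing $z$.

In the \emph{yes} case, $z=\partial y$ for a uniformly random labeling $y$. Mixing $D_z$ with weight $\theta$ of the uniform distribution on the proof symbols in $S_y$ gives a member of $\cP_{k,\ell}$. So $\dist(D_z,\cP_{k,\ell})\le2\theta=\gamma_1$.

In the \emph{no} case, $z$ is uniformly random. For a fixed $y$, Hoeffding's inequality gives $\Pr[D_z(S_y)>2\xi]\le e^{-2\xi^2N}$. There are $q^{2k\ell}$ labelings. By the choice of $d$, with probability at least $0.99$ all of them have $D_z(S_y)\le2\xi$. In that event $\dist(D_z,\cP_{k,\ell})\ge2(1-2\xi)=\gamma_2$.

Suppose that a tester draws $m\le cN$ samples, where $cd\le\frac12$. In both cases it sees $m$ independent uniform edges of $\Gamma$, together with their values under $z$. A given set of $h$ edges is entirely sampled with probability at most $c^h$, and $\Gamma$ has at most $k\ell d^h$ cycles of length $h$. So the sampled edges contain a cycle with probability at most
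\[
k\ell\sum_{h\ge g}(cd)^h\le2k\ell(cd)^g .
\]
By~\eqref{eq:girth}, this is at most $0.1$ for a sufficiently small constant $c$. (See Alon and Bachmat~\cite{AB} for sharper estimates of this kind.)

On the edges of a forest, the values of $\partial y$ are independent and uniform. Hence the tester's views in the two cases are within variation distance $0.1$. But a correct tester accepts with probability at least $\frac23$ in the yes case and at most $\frac13+0.01$ in the no case, a contradiction.
\end{proof}

\section{Convex properties (Proof of Theorem~\ref{inf:conv})}\label{sec:conv}

\begin{theo}[Theorem~\ref{inf:conv} formalized]\label{thm:conv}
Let $\cP$ be a convex property that has a $(0,\eps)$-tester with $\Lambda$ samples. For all $\gamma$ and $\eta$, it has a $(\gamma,\gamma+\eps+\eta)$-tester that takes $m=\Oh(\Lambda^2+\eta^{-2})$ samples and compares $\dist(\widehat D,\cP)$ with a threshold, where $\widehat D$ is the empirical distribution.
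\end{theo}

\begin{proof}
Let $m=\lceil100(s^2+\eta^{-2})\rceil$ and $f=\dist(\cdot,\cP)$. Since $f$ is convex, $\E f(\widehat D)\ge f(D)$. Changing one sample changes $f(\widehat D)$ by at most $2/m$, so $\Var f(\widehat D)\le2/m$ by Lemma~\ref{lem:es}.

Let $Q\in\cP$ be closest to $D$, and let $\widehat Q$ be the empirical distribution of $m$ samples from $Q$. By Observation~\ref{obs:sub}, $\E\,\acc(\widehat Q)\ge0.98$. So $f(\widehat Q)<\eps$ with probability more than $\frac12$. Since also $\Var f(\widehat Q)\le2/m$, Chebyshev's inequality gives $\E f(\widehat Q)\le\eps+2/\sqrt m$.

Coupling the samples from $D$ and $Q$ optimally, we have $\E\|\widehat D-\widehat Q\|_1\le f(D)$. Hence $\E f(\widehat D)\le f(D)+\eps+2/\sqrt m$. By Chebyshev's inequality again, with probability at least $\frac79$,
\[
f(D)-3/\sqrt m\le f(\widehat D)\le f(D)+\eps+5/\sqrt m .
\]
Since $8/\sqrt m<\eta$, accepting exactly when $f(\widehat D)\le\gamma+\eps+5/\sqrt m$ gives the required tester.
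\end{proof}

\end{document}
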